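\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\sleq}{\leqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Decomposing groups locally of finite rank]{A short proof of the decomposition theorems for t.d.l.c.\ groups locally of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wesolek proved that a totally disconnected locally compact second countable group with a compact open subgroup of finite rank is built from elementary groups and simple $p$-adic algebraic groups. We give one short proof of both of his decomposition theorems, for finitely many primes and for arbitrarily many. A theorem of Tate provides an adjoint representation at every prime, and the decompositions are read off from the product of these representations. We also show by example that the quasi local direct product in the general theorem need not be a local direct product.
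\end{abstract}

\maketitle

\section{Introduction}

The normal subgroups of a totally disconnected locally compact (t.d.l.c.) group can be tightly constrained by a single compact open subgroup; see for instance \cite{BEW11}, \cite{BM00}, \cite{CS15}. P.~Wesolek \cite{W_rank} obtained a particularly complete result of this kind for second countable (s.c.) groups satisfying the following condition, which holds in every $p$-adic Lie group. The aim of this note is to prove his result by a much shorter route.

\begin{defn}
A profinite group has \textbf{finite rank} if there is an integer $r$ such that each closed subgroup is topologically generated by $r$ elements; the least such $r$ is its \textbf{rank}. A t.d.l.c.\ group is \textbf{locally of finite rank} (\textbf{locally pro-$\pi$}, \textbf{locally solvable}) if some compact open subgroup is of finite rank (pro-$\pi$, solvable).
\end{defn}

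\subsection{Statement of results}

Two kinds of groups occur in the decompositions. The \emph{elementary} groups are those obtained from profinite and discrete groups by extensions and increasing unions. A $p$-adic Lie group is of \emph{adjoint simple type} if it is isomorphic to $H(\Qp)^+$, the group generated by the unipotent elements of $H(\Qp)$, where $H$ is an adjoint $\Qp$-simple isotropic $\Qp$-algebraic group.

\begin{thm}[Wesolek {\cite[Theorem 1.4]{W_rank}}]\label{thm:A}
Let $\pi$ be a finite set of primes, and suppose $G$ is a non-elementary t.d.l.c.s.c.\ group that is locally pro-$\pi$ and locally of finite rank. Then $G$ has closed characteristic subgroups $A_1\sleq A_2$ such that
\begin{enumerate}[(1)]
\item $A_1$ is elementary and $A_2$ has finite index in $G$; and
\item $A_2/A_1$ is the direct product of a finite, non-zero number of groups, each of which is non-elementary, compactly generated, topologically simple, and a $p$-adic Lie group of adjoint simple type for some $p\in\pi$.
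\end{enumerate}
\end{thm}

Taking $\pi=\{p\}$ gives the decomposition of s.c.\ $p$-adic Lie groups. With no restriction on the primes, the statement is as follows.

\begin{thm}[Wesolek {\cite[Theorem 1.7]{W_rank}}]\label{thm:B}
Suppose $G$ is a non-elementary t.d.l.c.s.c.\ group that is locally of finite rank. Then $G$ has closed characteristic subgroups $A_1\sleq A_2$ such that
\begin{enumerate}[(1)]
\item both $A_1$ and $G/A_2$ are elementary; and
\item $A_2/A_1$ is a quasi local direct product of a family $(N_p,W_p)_{p\in\pi}$ indexed by a set of primes. Here $W_p$ is compact and open in $N_p$, and $N_p$ is the direct product of finitely many non-elementary, compactly generated, topologically simple $p$-adic Lie groups of adjoint simple type.
\end{enumerate}
\end{thm}

Both theorems come from one construction. We attach to $G$ a semisimple $\Qp$-Lie algebra $\mf{s}_p$ for every prime $p$, together with a homomorphism
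\[
\rho\colon G\longrightarrow \prod_p\Aut(\mf{s}_p).
\]
The kernel of $\rho$ is elementary, and the image contains an open subgroup of each factor. If $G$ has no non-trivial elementary closed normal subgroup, then $\rho$ is injective, and the classical description of the open subgroups of a simple algebraic group shows that $\rho(G)$ contains a finite index subgroup of each factor.

The proof in \cite{W_rank} finds the simple groups from the inside. It first decomposes locally pro-nilpotent groups, then produces minimal normal subgroups using \cite{CM11}, identifies them using \cite{CCLTV11}, bounds their outer automorphism groups by the Borel--Tits theorem on abstract homomorphisms, and shows that their products are closed using \cite{BM96}. Theorem~\ref{thm:B} takes a further argument, based on the structure theorem for profinite groups of finite rank. None of these steps appears below, and no result of \cite{W_rank} is used.

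The closest earlier argument is that of H.~Gl\"ockner \cite[Theorem 1.11]{G17}, who credits it to a referee. He lets a $p$-adic Lie group act on its Lie algebra modulo the radical, and shows that the kernel is locally solvable and that the quotient is virtually a product of compact groups and simple groups. For a $p$-adic Lie group, our $\rho$ is his representation. The openness of the adjoint image is also used in \cite[Proposition 4.5]{W_rank}, and the local action on each factor of a finite product of $p$-adic Lie groups is studied in \cite{G06}. P.-E.~Caprace and T.~Stulemeijer \cite{CS15} treat groups that are locally linear over a local field, using Pink's theory and the same description of open subgroups that we use. The decompositions in \cite{G17} and \cite{CS15} concern a single prime. What we add is a way to handle all primes at once without first splitting $G$ into locally pro-$p$ pieces; this is the content of Proposition~\ref{prop:sylow} and Lemma~\ref{lem:rho}.

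Finally, it is left open in \cite[Section 5.3]{W_rank} whether the word ``quasi'' is needed in Theorem~\ref{thm:B}. We show in Section~\ref{sec:example} that it is.

\section{Generalities}

This section collects the background results on which the proof rests.

\subsection{Notations and basic theory}

Topological groups are Hausdorff, Lie algebras are finite dimensional, and $\simeq$ stands for isomorphism of topological groups. We identify each factor of a direct product with the corresponding subgroup. The open mapping theorem \cite[(5.29)]{HR79} is used in the following form.

\begin{fact}\label{fact:open}
Suppose $G$ is a t.d.l.c.s.c.\ group and $\rho\colon G\to X$ is a continuous injective homomorphism. If $Y$ is a closed locally compact subgroup of $X$ contained in $\rho(G)$, then $\rho$ restricts to an isomorphism $\rho^{-1}(Y)\simeq Y$.
\end{fact}

Let $(N_i)$ be a countable family of t.d.l.c.s.c.\ groups with compact open subgroups $W_i\sleq N_i$. The \textbf{local direct product} $\bigoplus_i(N_i,W_i)$ consists of those $(x_i)\in\prod_iN_i$ with $x_i\in W_i$ for all but finitely many $i$. It is topologized so that the profinite group $\prod_iW_i$ is open. A group $G$ is a \textbf{quasi local direct product} of the pairs $(N_i,W_i)$ if the $N_i$ are closed normal subgroups of $G$ and $(x_i)\mapsto\prod_i x_i$ defines an injective homomorphism from $\bigoplus_i(N_i,W_i)$ onto a dense subgroup of $G$.

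\subsection{Profinite groups}

We use profinite Sylow theory freely; see \cite[Chapter 2]{Wil98}. In particular, the Sylow subgroups of a quotient of $U$ are the images of those of $U$, and the Sylow subgroups of a closed normal subgroup are its intersections with those of $U$. Finite rank passes to closed subgroups and quotients. A \textbf{normal $p$-complement} is a closed normal pro-$p'$ subgroup with pro-$p$ quotient, and $\Phi$ denotes the Frattini subgroup.

\begin{thm}[Tate \cite{T64}; see {\cite[IV.4.7]{H67}}]\label{thm:tate}
Let $P$ be a $p$-Sylow subgroup and $N$ a normal subgroup of a finite group. If $N\cap P\sleq\Phi(P)$, then $N$ has a normal $p$-complement.
\end{thm}

The following consequence is well known; cf.\ \cite{M96}, \cite{R13}.

\begin{cor}\label{cor:tate}
If $U$ is a profinite group of finite rank and $p$ is a prime, then $U$ has a closed normal pro-$p'$ subgroup $C$ such that $U/C$ has an open pro-$p$ subgroup.
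\end{cor}

\begin{proof}
A $p$-Sylow subgroup $P$ of $U$ is topologically finitely generated, so $\Phi(P)$ is open in $P$. Choose an open normal subgroup $N$ of $U$ with $N\cap P\sleq\Phi(P)$. Theorem~\ref{thm:tate} applies in $U/V$ for every open normal subgroup $V$ of $U$ contained in $N$. Hence $N$ has a normal $p$-complement $C$, which is characteristic in $N$ and so normal in $U$.
\end{proof}

\subsection{Lie groups over the $p$-adics}

We write $L(X)$ for the Lie algebra of a $p$-adic Lie group $X$. The next facts are in \cite[Chapters 8 and 9]{DDMS} and \cite[Chapters I and III]{Bo98}.

\begin{fact}\label{fact:lie}
\begin{enumerate}[(1)]
\item \textup{(Lazard; Lubotzky, Mann)} A topological group with an open pro-$p$ subgroup of finite rank $r$ is a $p$-adic Lie group of dimension at most $r$.
\item Closed subgroups and Hausdorff quotients of $p$-adic Lie groups are $p$-adic Lie groups. A continuous homomorphism $f$ between $p$-adic Lie groups is analytic, $L(\ker f)=\ker L(f)$, and $f$ has open image if $L(f)$ is onto.
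\item $L(X)$ is solvable if and only if $X$ has an open solvable subgroup.
\item If $\mf{s}$ is a semisimple $\Qp$-Lie algebra, then $\ad\colon\mf{s}\to L(\Aut(\mf{s}))$ is an isomorphism.
\end{enumerate}
\end{fact}

As finite $p$-groups are solvable, (3) says that a pro-$p$ group of finite rank is solvable exactly when its Lie algebra is.

Let $\mf{a}$ be a simple $\Qp$-Lie algebra. The identity component $H$ of its algebraic group of automorphisms is an adjoint $\Qp$-simple $\Qp$-algebraic group with Lie algebra $\mf{a}$, and $H(\Qp)$ is open and of finite index in $\Aut(\mf{a})$. We call $\mf{a}$ \textbf{isotropic} if $H$ is isotropic over $\Qp$, and we then put
\[
\Aut(\mf{a})^+:=H(\Qp)^+.
\]
By definition, this group is of adjoint simple type.

\begin{fact}\label{fact:alg}
Let $\mf{a}$ be a simple $\Qp$-Lie algebra.
\begin{enumerate}[(1)]
\item If $\mf{a}$ is not isotropic, then $\Aut(\mf{a})$ is compact \cite[Theorem (BTR)]{P82}.
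\item If $\mf{a}$ is isotropic, then $\Aut(\mf{a})^+$ is simple, is open and of finite index in $\Aut(\mf{a})$, and is compactly generated \cite[I.1.5.6, I.2.3.1, I.2.3.5]{Mar91}.
\item \textup{(Tits, Prasad)} If $\mf{a}$ is isotropic, then each proper open subgroup of $\Aut(\mf{a})^+$ is compact \cite[Theorem (T)]{P82}.
\end{enumerate}
\end{fact}

\subsection{Elementary groups}

The \textbf{elementary} groups form the least class of t.d.l.c.s.c.\ groups that includes the profinite ones and the discrete ones and that contains $G$ in each of two cases: $G$ has a closed normal subgroup in the class with profinite or discrete quotient, or $G$ is the union of an increasing sequence of open subgroups in the class.

\begin{thm}[Wesolek {\cite[Theorems 1.3 and 1.5]{W_elem}}]\label{thm:elem}
Closed subgroups of elementary groups are elementary, and so is any t.d.l.c.s.c.\ extension of one elementary group by another. Every t.d.l.c.s.c.\ group $G$ has a largest elementary closed normal subgroup $\Rad(G)$, and a smallest closed normal subgroup $\Res(G)$ with elementary quotient.
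\end{thm}

The \textbf{ascending elementary series} $\{1\}\sleq A_1\sleq A_2\sleq G$ is given by $A_1:=\Rad(G)$ and $A_2/A_1:=\Res(G/A_1)$. Its terms are closed and characteristic. By closure under extensions, $\Rad(G/A_1)$ is trivial.

Groups of adjoint simple type are far from elementary; cf.\ \cite[Section 6]{W_elem}.

\begin{lem}\label{lem:nonelem}
If $\mf{a}$ is an isotropic simple $\Qp$-Lie algebra, then every continuous homomorphism from $S:=\Aut(\mf{a})^+$ to an elementary group is trivial. In particular, $S$ is non-elementary.
\end{lem}

\begin{proof}
Consider the class of t.d.l.c.s.c.\ groups that receive no non-trivial continuous homomorphism from $S$. Since $S$ is simple and non-discrete, the class contains the discrete groups, and hence the profinite groups. It is plainly closed under extensions. It is closed under increasing unions of open subgroups because $S$ is compactly generated.
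\end{proof}

\section{Groups with solvable Sylow subgroups}

We need one criterion for a group to be elementary. Its starting point is the following known result, of which we give a direct proof.

\begin{lem}[Wesolek {\cite[Theorem 8.1]{W_elem}}]\label{lem:locsolv}
Every locally solvable t.d.l.c.s.c.\ group $G$ is elementary.
\end{lem}

\begin{proof}
We induct on the derived length $n$ of a solvable compact open subgroup $U$. If $n=0$, then $G$ is discrete. Otherwise, let $A$ be the closure of the derived subgroup $U^{(n-1)}$, an abelian normal subgroup of $U$, and let $N$ be the closed subgroup generated by the $G$-conjugates of $A$. By induction $G/N$ is elementary, so it is enough to show that $N$ is.

Let $g_1,g_2,\dots$ represent all cosets in $G/U$, and put
\[
H_k:=\langle U,\,g_1Ag_1^{-1},\dots,g_kAg_k^{-1}\rangle.
\]
Choose an open normal subgroup $V$ of $U$ lying in $g_iUg_i^{-1}$ for all $i\sleq k$, and let $B$ be the closure of $V^{(n-1)}$. Then $U$ normalizes $B$. For $i\sleq k$, the abelian group $g_iAg_i^{-1}$ contains $B$ and so centralizes it. Thus $B$ is a compact normal subgroup of $H_k$. As $V/B$ has derived length less than $n$, the group $H_k/B$ is elementary, and hence so is $H_k$. The open subgroup $\bigcup_kH_k$ is therefore elementary, and it contains $N$.
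\end{proof}

The next proof combines two known observations. Caprace noticed that a compactly generated group locally involves only finitely many primes modulo a compact normal subgroup (see \cite[Theorem 2.2]{W_rank}), and the resulting quotient is handled as in the proof of Melnikov's theorem \cite{M96} given in \cite{R13}.

\begin{prop}\label{prop:sylow}
Suppose $G$ is a t.d.l.c.s.c.\ group with a compact open subgroup $U$ of finite rank. If every Sylow subgroup of $U$ is solvable, then $G$ is elementary.
\end{prop}

\begin{proof}
The group $G$ is the union of an increasing sequence of subgroups $H=\langle U,F\rangle$ with $F$ finite and symmetric, so it suffices to treat such an $H$. Choose $n$ with $|U:U\cap g^{-1}Ug|\sleq n$ for all $g\in F$. If $R\sleq U$ is a closed pro-$p$ subgroup with $p>n$ and $g\in F$, then $|R:R\cap g^{-1}Ug|$ is a power of $p$ that is at most $n$; hence $gRg^{-1}\sleq U$. The closed subgroup $Q\sleq U$ generated by all such $R$, for all $p>n$, is therefore normal in $H$.

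Only primes $p\sleq n$ divide the order of $X:=U/Q$. For each of them, let $C_p\trianglelefteq X$ be given by Corollary~\ref{cor:tate}. The $C_p$ have trivial intersection, so $X$ embeds in $\prod_{p\sleq n}X/C_p$. Each $X/C_p$ has an open pro-$p$ subgroup, and this subgroup is solvable by hypothesis. Thus $H/Q$ is locally solvable. By Lemma~\ref{lem:locsolv} it is elementary, and since $Q$ is compact, so is $H$.
\end{proof}

\section{Groups locally of finite rank}

\subsection{The adjoint representations}\label{sec:ad}

Fix a t.d.l.c.s.c.\ group $G$ and a compact open subgroup $U$ of finite rank $r$. Given a prime $p$, take $C$ as in Corollary~\ref{cor:tate}, and let $\theta\colon U\to U/C$ be the projection. By Fact~\ref{fact:lie}, $U/C$ is a $p$-adic Lie group, and $\mf{g}_p:=L(U/C)$ has dimension at most $r$.

The whole of $G$ acts on $\mf{g}_p$, as follows. Fix an open subgroup $N\sleq U$ with $\theta(N)$ pro-$p$. For any open subgroup $V\sleq N$, the intersection $V\cap C$ is the largest pro-$p'$ subgroup of $V$. Given $g\in G$, choose $V$ so small that $gVg^{-1}\sleq N$ as well. Conjugation by $g$ then carries $V\cap C$ onto $gVg^{-1}\cap C$, so it induces an isomorphism
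\[
\theta(V)\simeq\theta(gVg^{-1})
\]
between open subgroups of $U/C$. Its differential $\Ad_p(g)\in\Aut(\mf{g}_p)$ does not depend on $V$, and $\Ad_p$ is a homomorphism by the chain rule. On $U$, it is $\theta$ followed by the usual adjoint representation of $U/C$. Hence $\Ad_p$ is continuous.

Let $\mf{s}_p$ be the quotient of $\mf{g}_p$ by its solvable radical. Then $\Ad_p$ induces a continuous homomorphism $\rho_p\colon G\to\Aut(\mf{s}_p)$, and we set
\[
\rho:=(\rho_p)_p\colon G\longrightarrow\prod_p\Aut(\mf{s}_p).
\]
Part (2) of the next lemma separates the primes from one another.

\begin{lem}\label{lem:rho}
Let $P$ be a $p$-Sylow subgroup of $U$, and put $M:=P\cap\bigcap_{q\neq p}\ker\rho_q$. Then
\begin{enumerate}[(1)]
\item $P\cap\ker\rho_p$ is solvable; and
\item $P/M$ is solvable, and $\rho(M)$ is an open subgroup of the factor $\Aut(\mf{s}_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
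The map $\theta$ identifies $P$ with an open subgroup of $U/C$, so $L(P)=\mf{g}_p$. Under the identification in Fact~\ref{fact:lie}(4), the differential of $\rho_p|_P$ is the projection $\mf{g}_p\to\mf{s}_p$. The Lie algebra of $P\cap\ker\rho_p$ is thus the radical of $\mf{g}_p$, which proves (1).

For $q\neq p$, the group $\rho_q(P)$ is a pro-$p$ subgroup of the locally pro-$q$ group $\Aut(\mf{s}_q)$, so it is a finite $p$-group. It is linear of degree at most $r$ in characteristic zero. Over an algebraic closure it is therefore monomial \cite[\S8.5]{Se77}, so it has an abelian normal subgroup of index at most $r!$. Its derived length is thus bounded independently of $q$, and $P/M$ is solvable.

It follows that the image of $L(M)$ in $\mf{s}_p$ is an ideal with solvable quotient. As $\mf{s}_p$ is semisimple, this image is all of $\mf{s}_p$. Hence $\rho(M)=\rho_p(M)$ is open in $\Aut(\mf{s}_p)$.
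\end{proof}

\subsection{Groups with trivial elementary radical}

We keep the notation above. Each $\mf{s}_p$ is the direct sum of its finitely many simple ideals $\mf{a}$, and $\Aut(\mf{s}_p)$ permutes them. Thus $\prod_{\mf{a}}\Aut(\mf{a})$ is an open subgroup of finite index in $\Aut(\mf{s}_p)$. If every $\mf{a}$ is isotropic, then by Fact~\ref{fact:alg}(2) the normal subgroup
\[
S_p:=\prod_{\mf{a}}\Aut(\mf{a})^+
\]
of $\Aut(\mf{s}_p)$ is also open and of finite index. It is trivial when $\mf{s}_p=0$.

\begin{prop}\label{prop:embed}
Suppose $\Rad(G)=\{1\}$. Then $\rho$ is injective. Moreover, for every prime $p$, all simple ideals of $\mf{s}_p$ are isotropic and $S_p\sleq\rho(G)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rho}(1), the Sylow subgroups of $U\cap\ker\rho$ are solvable. Proposition~\ref{prop:sylow} shows that $\ker\rho$ is elementary, so it is trivial.

For a simple ideal $\mf{a}$ of $\mf{s}_p$, put $O_{\mf{a}}:=\rho(G)\cap\Aut(\mf{a})$. By Lemma~\ref{lem:rho}(2), this group is open in $\Aut(\mf{a})$, and in particular non-trivial. By Fact~\ref{fact:open}, $G_{\mf{a}}:=\rho^{-1}(O_{\mf{a}})\simeq O_{\mf{a}}$. The finitely many groups $G_{\mf{a}}$ commute with one another and are permuted by $G$ under conjugation. If one of them were compact, the product of its conjugates would be a non-trivial compact normal subgroup of $G$, contrary to $\Rad(G)=\{1\}$.

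Each $O_{\mf{a}}$ is therefore non-compact. Now apply the three parts of Fact~\ref{fact:alg} in turn: $\mf{a}$ is isotropic, the open subgroup $O_{\mf{a}}\cap\Aut(\mf{a})^+$ has finite index in $O_{\mf{a}}$ and so is non-compact, and hence it equals $\Aut(\mf{a})^+$.
\end{proof}

\subsection{Decomposition theorems}

By Fact~\ref{fact:alg}(2) and Lemma~\ref{lem:nonelem}, the groups $\Aut(\mf{a})^+$ have all the properties required of the simple factors in Theorems~\ref{thm:A} and~\ref{thm:B}. We prove both theorems in the precise form given in \cite[Section 5.3]{W_rank}, which names the series.

\begin{thm}\label{thm:A2}
Under the hypotheses of Theorem~\ref{thm:A}, the ascending elementary series of $G$ satisfies its conclusions.
\end{thm}

\begin{proof}
The hypotheses pass to $G/A_1$, so we may assume $\Rad(G)=\{1\}$ and $A_2=\Res(G)$. Choose $U$ to be pro-$\pi$ as well as of finite rank. Then $\mf{s}_p=0$ for $p\notin\pi$. By Proposition~\ref{prop:embed}, $\rho$ is injective and $\rho(G)$ contains $S:=\prod_{p\in\pi}S_p$, an open normal subgroup of finite index in $\prod_p\Aut(\mf{s}_p)$. Thus $A:=\rho^{-1}(S)$ is a closed normal subgroup of finite index in $G$, and $A\simeq S$ by Fact~\ref{fact:open}.

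Since $G/A$ is finite, $\Res(G)\sleq A$, and Lemma~\ref{lem:nonelem} gives the reverse inclusion. So $A_2=A$ is a finite product of groups $\Aut(\mf{a})^+$. There is at least one factor because $G$, being non-elementary, is infinite.
\end{proof}

\begin{thm}\label{thm:B2}
Under the hypotheses of Theorem~\ref{thm:B}, the ascending elementary series of $G$ satisfies its conclusions.
\end{thm}

\begin{proof}
Again we may assume $\Rad(G)=\{1\}$. By Proposition~\ref{prop:embed} and Fact~\ref{fact:open}, $N_p:=\rho^{-1}(S_p)$ is a closed normal subgroup of $G$ isomorphic to $S_p$. Put $W_p:=N_p\cap U$ and $\pi:=\{p\mid\mf{s}_p\neq0\}$, and let $A$ be the closed subgroup generated by all the $N_p$.

We first check that $A=\Res(G)$. Lemma~\ref{lem:nonelem} gives $A\sleq\Res(G)$. Conversely, let $p$ be any prime, and take $P$ and $M$ as in Lemma~\ref{lem:rho}. Since $\rho(M)\sleq\Aut(\mf{s}_p)$, the quotient $M/(M\cap N_p)$ is a finite $p$-group. As $P/M$ is solvable, the image of $P$ in $G/A$ is solvable. These images are the Sylow subgroups of $UA/A$, so $G/A$ is elementary by Proposition~\ref{prop:sylow}.

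It remains to consider the multiplication map. The compact group $\rho(U)$ contains every $\rho(W_p)$, so it contains the full product $\prod_p\rho(W_p)$. Moreover, $\rho$ maps $U$ homeomorphically onto $\rho(U)$. For $x=(x_p)\in\bigoplus_{p\in\pi}(N_p,W_p)$, the product $m(x):=\prod_px_p$ therefore converges in $G$, and
\[
\rho(m(x))=(\rho_p(x_p))_p.
\]
Since $\rho$ is injective, this formula shows that $m$ is an injective homomorphism. Its image lies in $A$ and contains every $N_p$, so it is dense in $A$.
\end{proof}

\subsection{An example}\label{sec:example}

The following is not needed for the theorems above.

\begin{prop}
There is a non-elementary t.d.l.c.s.c.\ group $G$, locally of finite rank and with $A_1=\{1\}$ and $A_2=G$, that is not isomorphic to the local direct product of any family $(N_p,W_p)_{p\in\pi}$ as in Theorem~\ref{thm:B}.
\end{prop}

\begin{proof}
Take distinct odd primes $\ell_1,\ell_2,\dots$. By Dirichlet's theorem, there are distinct primes $p_1,q_1,p_2,q_2,\dots$ with $p_n\equiv q_n\equiv1\pmod{\ell_n}$. For $p\in\{p_n,q_n\}$, let $T_p:=SL_2(\Qp)/\{\pm1\}\simeq PGL_2(\Qp)^+$. Let $K_p\sleq T_p$ be the image of the first congruence subgroup of $SL_2(\mathbb{Z}_p)$, a pro-$p$ group of rank $3$. Let $t_p\in T_p$ be the image of a diagonal matrix of order $\ell_n$ in $SL_2(\mathbb{Z}_p)$; it normalizes $K_p$. Define
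\[
d_n:=(t_{p_n},t_{q_n}),\qquad U_n:=(K_{p_n}\times K_{q_n})\rtimes\langle d_n\rangle,\qquad G:=\bigoplus_n\,(T_{p_n}\times T_{q_n},U_n).
\]
The compact open subgroup $U:=\prod_nU_n$ has the normal subgroup $\prod_pK_p$ of rank $3$ with procyclic quotient, so $U$ has rank at most $4$.

A non-trivial normal subgroup of $G$ fails to centralize some $T_p$, and then contains it by simplicity. The $T_p$ also generate a dense subgroup. By Lemma~\ref{lem:nonelem}, $\Rad(G)=\{1\}$ and $\Res(G)=G$.

Suppose $G$ is a local direct product of the stated kind. The simple factors of the $N_p$ are normal in $G$ and generate a dense subgroup, so they are exactly the groups $T_q$. Since $T_q$ is not $p$-adic for $q\neq p$, we get $N_p=T_p$. The $p$-th coordinate $x_p$ of $x\in G$ is the unique element of $T_p$ such that $x_p^{-1}x$ centralizes $T_p$, so it is the same in both descriptions of $G$. A local direct product has a basis at $1$ consisting of products of subgroups of the factors. Since $d_n\to1$, it follows that $t_{p_n}=(d_n)_{p_n}\to1$. This is impossible, because no $t_{p_n}$ lies in $U$.
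\end{proof}

\end{document}
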